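# On APS and XOS: toward one half

Claude

*Autonomous unpublished manuscript*

## Abstract

We study allocations of indivisible goods to agents with XOS valuations. For any number of agents and arbitrary entitlements, we show that every agent can get half of her anyprice share (APS) up to one item, and that the factor 1/2 is best possible. Our theorem also handles large items, for which the usual reduction fails when entitlements are unequal. It gives 1/4-APS allocations, whereas the previous ratio for arbitrary entitlements was 1/6.

For equal entitlements, we show that the APS is at most 5/2 times the maximin share (MMS). The previous bound was about 3.61, and no bound below 2 holds. The ratio 2/5 − ε extends to many agents with different valuations, if an ε fraction of them may be left out.

## 1 Introduction

A set $M$ of indivisible goods is to be divided among $n$ agents. Agent $i$ has an entitlement $b_i>0$, where $\sum_i b_i=1$, and a valuation $v_i$. An *allocation* consists of disjoint sets $A_1,\dots,A_n$. For a vector $w$ indexed by items, we write $w(S)=\sum_{e\in S}w(e)$.

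All valuations in this paper are **XOS**, that is, maxima of finitely many nonnegative additive functions. Thus every set $S$ has a *supporting vector*: a nonnegative $w$ that vanishes outside $S$, with $w(S)=v(S)$ and $w(T)\le v(T)$ for all $T$.

**Definition 1.1.** The *maximin share* $\mathrm{MMS}(v,1/n)$ is the largest $z$ for which $M$ can be partitioned into $n$ sets of value at least $z$ [Bud11].

**Definition 1.2.** A *fractional $b$-partition* is a distribution $\lambda$ over sets under which each item appears with probability at most $b$. The *anyprice share* $\mathrm{APS}(v,b)$ is the largest $z$ for which some fractional $b$-partition is supported on sets of value at least $z$ [BEF21]. We call such a distribution an *APS partition*, and the sets in its support *bundles*.

We write $\mathrm{APS}_i=\mathrm{APS}(v_i,b_i)$. Clearly $\mathrm{APS}(v,1/n)\ge\mathrm{MMS}(v,1/n)$.

For XOS valuations, no ratio above 1/2 can be guaranteed, even for the MMS [GHSSY22]. The central question is whether 1/2 can be attained.

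With equal entitlements, the ratio rose from 1/5 [GHSSY22], through [SS24, AMSS23], to 4/17 [FG25]. Feige and Grinberg [FG26] then obtained about 0.2767 for large $n$, and the same ratio between the MMS and the APS for every $n$. They remark that their method gives about 0.394 when items are very small. Li and Sun [LS26] recently proved that 5/16-MMS allocations exist for every $n$. With arbitrary entitlements, the best ratio that we know of is 1/6-APS [FG25].

### 1.1 Our results

In our main theorem, each agent names a set $L_i$ of items, any one of which would satisfy her.

**Theorem 1.1.** *Consider any number of agents with XOS valuations and arbitrary entitlements, and arbitrary sets $L_1,\dots,L_n\subseteq M$. There is an allocation in which, for every agent $i$, at least one of the following holds.*

1. *$A_i$ contains an item of $L_i$.*
2. *$v_i(A_i\cup F)\ge\frac12\mathrm{APS}_i$ for some $F\subseteq M\setminus L_i$ with $|F|\le1$.*

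Take $L_i$ to be the set of items worth at least $\frac14\mathrm{APS}_i$, or take $L_i=\varnothing$. Subadditivity then gives the two parts of the next statement.

**Corollary 1.2.** *For XOS valuations and arbitrary entitlements:*

1. *There is a $\frac14$-APS allocation.*
2. *If no item is worth more than $\delta\cdot\mathrm{APS}_i$ to any agent $i$, there is a $(\frac12-\delta)$-APS allocation.*

The constant 1/2 cannot be improved, in either the theorem or the corollary.

**Proposition 1.3.** *For every $n\ge2$ and $\delta>0$ there is an XOS valuation $v$ with $\mathrm{APS}(v,1/n)=1$, no item worth more than $\delta$, and $\mathrm{MMS}(v,1/n)\le\frac12+\frac1{2(n-1)}$.*

So the optimal APS ratio for small items is exactly 1/2. A second method gets close to this value with no assumption on the items.

**Theorem 1.4.** *For every $n$ and every XOS valuation $v$, $\mathrm{MMS}(v,1/n)\ge\frac25\mathrm{APS}(v,1/n)$.*

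**Theorem 1.5.** *For every $\varepsilon>0$ and all sufficiently large $n$, any $n$ agents with XOS valuations have an allocation with*

$$v_i(A_i)\ge\left(\tfrac25-\varepsilon\right)\mathrm{APS}\left(v_i,\tfrac1{(1+\varepsilon)n}\right)\quad\text{for all } i.$$

Consequently, when $n$ is large and entitlements are equal, any prescribed $\lfloor n/(1+\varepsilon)\rfloor$ agents can each get $\frac25-\varepsilon$ of their APS.

We do not settle whether 1/2-MMS allocations always exist. We also do not remove the slack from Theorem 1.5, so that theorem does not assert that all $n$ agents can get 2/5 of their MMS.

## 2 Overview of our proofs

### 2.1 Arbitrary entitlements

Each agent picks one bundle and spreads a budget of $b_i$ over it, in proportion to a supporting vector. Each item is divided fractionally in proportion to the bids on it. Whatever the others bid, agent $i$ has a bundle on which their bids total at most $b_i$. Moving there would give her half of its value.

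The difficulty is that such moves hurt other agents and need not terminate. We therefore choose the bundles to minimize a potential, namely the conditional entropy of the bidder given the item. The part of the potential that depends on agent $i$ is small on a cheap bundle. Whenever that part is small, she gets half of her bundle. Rounding then costs her one item.

Large items need a further idea. With unequal entitlements we cannot hand them out first, since giving an item to an agent of low entitlement can lower the APS of the others. Instead, an agent with $k$ large items may bid equally on all of them and aim for a total fraction of 1, which rounds to a whole item.

This option is available if the others bid at most $(k-1)b_i$ on these items. Otherwise, as the others have only $1-b_i$ in total, they bid at most $1-kb_i$ elsewhere. The bundles without large items have probability at least $1-kb_i$, so one of them is still cheap. This argument has no room for loss, and the entropy potential is lossless for every target fraction $\theta\le\frac12$.

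### 2.2 Identical valuations

As in [FG26], we remove valuable sets greedily and track a potential summed over the bundles of the APS partition. Our potential credits a bundle only for what it has in excess of the target. The *price* of an item bounds the total loss caused by deleting it, and each step must find a valuable set of low price.

Plain averaging over bundles does not find such a set. A damaged bundle may be unusable without one heavy item, and that item may be expensive. We therefore give each item a weight in the average that increases with its price. With a suitable weight function, the problem reduces to an inequality about a single bundle with at most two heavy items.

### 2.3 Different valuations, large $n$

The greedy step works for any weighted mixture of agents, so multiplicative weights can balance the losses among them. This requires that no step hurts one agent too much. An agent who would be hurt too much is allowed to steal from the chosen set later, following an idea of [FG26].

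## 3 Related work

The work closest to Theorem 1.1 is [LS26]. Its reservation theorem chooses auxiliary additive valuations and thresholds by optimizing a potential, and then rounds as in [ST93]. Appendix A has the same outline. For equal entitlements, the MMS version of Corollary 1.2(2) appears to be obtainable from their argument too.

Their potential is an expected maximum of bids multiplied by independent exponential variables. Under it, a small bid $a$ against two bids of 1 wins a fraction of about $2a^2$, rather than $a/2$. It is therefore unsuited to the thinly spread bids that we use for large items. Our contributions here are the entropy potential, the treatment of large items, and the matching upper bound. Proportional division is the trading post rule of [SS77], and the use of exact potentials goes back to [Ros73].

For arbitrary entitlements, 1/3-APS allocations exist for submodular valuations [BUF23], and 1/2-APS allocations exist for binary XOS valuations [CLLZ26]. Relaxations like the one in Theorem 1.5 are studied for additive valuations in [EG26, FG26b].

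## 4 Technical details

Appendix A proves Theorem 1.1 and Proposition 1.3. Appendix B proves Theorem 1.4, and Appendix C uses its lemmas to prove Theorem 1.5. Throughout, we assume $n\ge2$ and ignore agents whose share is 0, as these cases are trivial. The symbol $\log$ denotes the base 2 logarithm.

## References

- [AHK12] S. Arora, E. Hazan, S. Kale. The multiplicative weights update method: a meta-algorithm and applications. *Theory of Computing*, 2012.
- [AMSS23] H. Akrami, K. Mehlhorn, M. Seddighin, G. Shahkarami. Randomized and deterministic maximin-share approximations for fractionally subadditive valuations. arXiv:2308.14545.
- [BEF21] M. Babaioff, T. Ezra, U. Feige. Fair-share allocations for agents with arbitrary entitlements. *EC*, 2021.
- [Bud11] E. Budish. The combinatorial assignment problem. *J. Political Economy*, 2011.
- [BUF23] G. Ben Uziahu, U. Feige. On fair allocation of indivisible goods to submodular agents. Preprint, 2023.
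- [CLLZ26] Z. Chen, B. Li, Z. Luo, J. Zhang. On the fair allocation to asymmetric agents with binary XOS valuations. arXiv:2601.09299.
- [EG26] T. Ezra, T. Garbuz. Fair share allocations for almost all agents. arXiv:2609.33234.
- [FG25] U. Feige, V. Grinberg. Fair allocations with subadditive and XOS valuations. arXiv:2503.10513.
- [FG26] U. Feige, V. Grinberg. On MMS, APS and XOS. arXiv:2605.08859.
- [FG26b] U. Feige, V. Grinberg. Almost-MMS allocations with small agent redundancy. arXiv:2611.05360.
- [GHSSY22] M. Ghodsi, M. Hajiaghayi, M. Seddighin, S. Seddighin, H. Yami. Fair allocation of indivisible goods: beyond additive valuations. *Artificial Intelligence*, 2022.
- [LS26] B. Li, A. Sun. Toward constant-factor maximin share guarantees for subadditive valuations. arXiv:2611.05073.
- [Ros73] R. Rosenthal. A class of games possessing pure-strategy Nash equilibria. *Int. J. Game Theory*, 1973.
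- [SS77] L. Shapley, M. Shubik. Trade using one commodity as a means of payment. *J. Political Economy*, 1977.
- [SS24] M. Seddighin, S. Seddighin. Improved maximin guarantees for subadditive and fractionally subadditive fair allocation problem. *Artificial Intelligence*, 2024.
- [ST93] D. Shmoys, É. Tardos. An approximation algorithm for the generalized assignment problem. *Math. Programming*, 1993.

## A Arbitrary entitlements

### A.1 The entropy potential

Let $H$ be the binary entropy function, and for $0<x\le1$ let $\psi(x)=H(x)/x$.

**Lemma A.1.** *Let $X$ be a random variable in $(0,1]$, and let $0<\theta\le\frac12$. If $\mathbb E\,\psi(X)\le\psi(\theta)$, then $\mathbb E X\ge\theta$.*

*Proof.* Let $\tilde\psi$ equal $\psi$ on $(0,\frac12]$ and equal $4(1-x)$ on $[\frac12,1]$. We have

$$\psi'(x)=\frac{\log(1-x)}{x^2}<0,\qquad \psi''(x)=\frac{N(x)}{x^3\ln2},\qquad N(x)=-2\ln(1-x)-\frac x{1-x}.$$

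Here $N(0)=0$ and $N'(x)=(1-2x)/(1-x)^2$, so $\psi$ is convex on $(0,\frac12]$. Since $\psi(\frac12)=2$ and $\psi'(\frac12)=-4$, the function $\tilde\psi$ is convex and strictly decreasing.

Moreover $\tilde\psi\le\psi$, by the standard inequality $H(x)\ge4x(1-x)$. To verify it, put $z=2x-1$. Then

$$1-H(x)=\sum_{j\ge1}\frac{z^{2j}}{2j(2j-1)\ln2}\le z^2,$$

because the coefficients are positive and sum to 1.

Jensen's inequality now gives $\tilde\psi(\mathbb EX)\le\mathbb E\,\psi(X)\le\psi(\theta)=\tilde\psi(\theta)$. ∎

A *request* is a pair $(a,\theta)$, where $a$ is a probability vector on $M$ and $0<\theta\le\frac12$. It is *affordable* for agent $i$ at prices $p$ if

$$p(\operatorname{supp}a)\le b_i\left(\tfrac1\theta-1\right).$$

A *fractional allocation* consists of nonnegative vectors $x_i$ with $\sum_i x_i(e)\le1$ for every item $e$.

**Lemma A.2.** *Suppose each agent $i$ has a finite menu of requests, and for every $p\ge0$ with $p(M)\le1-b_i$, some request in her menu is affordable. Then there are requests $(a_i,\theta_i)$, one from each menu, and a fractional allocation such that*

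$$\sum_e a_i(e)x_i(e)\ge\theta_i\quad\text{for all } i.$$

*Proof.* For a choice of requests, let $W(e)=\sum_j b_ja_j(e)$. With $f(t)=t\log t$ and $f(0)=0$, define

$$\Psi=\sum_e\Big(f(W(e))-\sum_j f(b_ja_j(e))\Big).$$

Choose requests minimizing $\Psi-\sum_j b_j\psi(\theta_j)$. Set $x_i(e)=b_ia_i(e)/W(e)$ on the support of $a_i$, and $x_i(e)=0$ elsewhere.

Let $c(s,t)=f(s+t)-f(s)-f(t)$. Then $c(0,t)=0$. For $s>0$ and $0<\theta<1$, Gibbs' inequality gives

$$c(s,t)=s\,\psi\Big(\frac s{s+t}\Big)\le s\log\frac1\theta+t\log\frac1{1-\theta}.\tag{1}$$

Fix $i$ and let $p=\sum_{j\ne i}b_ja_j$, so that $p(M)\le1-b_i$. Up to terms independent of the request $(a,\theta)$ of agent $i$, the objective equals

$$C(a,\theta)=\sum_{e\in\operatorname{supp}a}c\big(b_ia(e),p(e)\big)-b_i\psi(\theta).$$

For an affordable request, the inequality in (1) yields

$$C(a,\theta)\le b_i\log\frac1\theta+b_i\frac{1-\theta}\theta\log\frac1{1-\theta}-b_i\psi(\theta)=0.$$

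By minimality, $C(a_i,\theta_i)\le0$. By the equality in (1), this says that $\sum_e a_i(e)\psi(x_i(e))\le\psi(\theta_i)$, with the sum over the support of $a_i$. Apply Lemma A.1 to $X=x_i(e)$, with $e$ drawn from $a_i$. ∎

### A.2 Rounding

We use the rounding of [ST93], and include its proof.

**Lemma A.3.** *Given a fractional allocation $x$ and nonnegative vectors $a_i$, there is an allocation such that for every $i$:*

1. *$A_i$ contains at least $\lfloor x_i(\operatorname{supp}a_i)\rfloor$ items of $\operatorname{supp}a_i$.*
2. *$a_i(A_i\cup F)\ge\sum_e a_i(e)x_i(e)$ for some $F\subseteq\operatorname{supp}a_i$ with $|F|\le1$.*

*Proof.* For agent $i$, order $\operatorname{supp}a_i$ by nonincreasing $a_i$. Lay these items along $[0,\infty)$ as consecutive intervals of lengths $x_i(e)$. Each fully covered interval $[j-1,j]$, with $j$ an integer, is a *slot* of agent $i$.

The lengths of the overlaps form a fractional matching between slots and items that saturates the slots of all agents. Hence some integral matching saturates all slots and uses only positive overlaps. Give each agent the items matched to her slots.

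Let $X_t$ be the total length of the first $t$ items of agent $i$. She receives at least $\lfloor X_t\rfloor$ of these items, which proves part 1.

Let $F$ consist of the first item in her order that she does not receive, if there is one. Then $A_i\cup F$ contains at least $X_t$ of her first $t$ items, for every $t$. Since $a_i$ is nonincreasing along the order, summation by parts gives part 2. ∎

### A.3 Proof of Theorem 1.1

Fix an agent $i$ with APS partition $\lambda$. Write $b=b_i$, $L=L_i$ and $k=|L|$. Her menu has two kinds of requests.

- If $k\ge2$, it contains $(a,1/k)$, where $a$ is uniform on $L$.
- For each bundle $S$ disjoint from $L$, it contains $(w/w(S),\frac12)$, where $w$ is a supporting vector of $S$.

We check the hypothesis of Lemma A.2. Let $p(M)\le1-b$. If $k\ge2$ and $p(L)\le(k-1)b$, the first request is affordable. In every other case,

$$kb<1\qquad\text{and}\qquad p(M\setminus L)\le1-kb.$$

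For $k\le1$ this is immediate. For $k\ge2$ it follows from $0\le p(M\setminus L)<1-b-(k-1)b$.

The bundles disjoint from $L$ have total probability at least $1-kb>0$, and

$$\sum_{S:\,S\cap L=\varnothing}\lambda_S\,p(S)\le b\cdot p(M\setminus L)\le b(1-kb).$$

So one of them has $p(S)\le b$, and its request is affordable.

Apply Lemma A.2 and then Lemma A.3. If the request of agent $i$ is of the first kind, then $x_i(L)\ge1$, and she receives an item of $L$. Otherwise, for her bundle $S$ and some $F\subseteq S\subseteq M\setminus L$ with $|F|\le1$,

$$v_i(A_i\cup F)\ge w(A_i\cup F)\ge\tfrac12w(S)\ge\tfrac12\mathrm{APS}_i.\qquad∎$$

### A.4 Proof of Proposition 1.3

Take $n-1$ groups, each made of $n$ blocks of $t$ items. A bundle is a group with one block removed. Define

$$v(A)=\max_{\text{bundles }S}\frac{|A\cap S|}{(n-1)t}.$$

This valuation is XOS, and for large $t$ no item is worth more than $\delta$. Each item lies in $n-1$ of the $n(n-1)$ bundles, so $\mathrm{APS}(v,1/n)=1$.

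In a partition into $n$ sets, two of the sets attain their values in the same group. One of them has at most $nt/2$ items of that group, and so has value at most $\frac n{2(n-1)}$. ∎

## B Gap between APS and MMS

In this appendix and the next, shares are scaled to $\frac52$. A set is *acceptable* if its value is at least 1.

### B.1 The greedy step

For $p\in[0,1]$, define the weight function

$$\varphi(p)=\frac1{\min\{1,\frac32-p\}}.$$

Since $\varphi$ is nondecreasing,

$$\varphi(p)(p-q)\ge\varphi(q)(p-q)\qquad\text{for }p,q\in[0,1].\tag{2}$$

**Definition B.1.** A *gauge* for a bundle $S$ is a monotone function $g:2^S\to[0,\frac32]$ with $g(\varnothing)=0$, such that every $R\subseteq S$ with $g(R)>0$ has a vector $q\in[0,1]^R$ with the following properties.

- **(G1)** $g(R)-g(R\setminus T)\le q(R\cap T)$ for all $T$.
- **(G2)** If $p\in[0,1]^R$ and $\sum_{e\in R}\varphi(p(e))\,(p(e)-q(e))\le0$, then some acceptable $T\subseteq R$ has $p(T)\le\frac32$.

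The bundles in the next lemma may belong to different agents. Acceptability then refers to the owner of the bundle.

**Lemma B.1.** *Consider finitely many bundles $S$, with gauges $g_S$, subsets $R_S\subseteq S$ and weights $\omega_S>0$. Suppose $\sum_{S:\,e\in R_S}\omega_S\le1$ for every item $e$, and $\sum_S\omega_Sg_S(R_S)>0$. Then one of the sets $R_S$ contains an acceptable set $T$ with*

$$\sum_S\omega_S\big(g_S(R_S)-g_S(R_S\setminus T)\big)\le\tfrac32.$$

*Proof.* Ignore the bundles with $g_S(R_S)=0$. For the others, let $q_S$ be the vector associated with $R_S$. Put

$$p(e)=\sum_{S:\,e\in R_S}\omega_Sq_S(e)\in[0,1].$$

Exchanging the order of summation,

$$\sum_S\omega_S\sum_{e\in R_S}\varphi(p(e))\big(p(e)-q_S(e)\big)=\sum_e\varphi(p(e))\,p(e)\Big(\sum_{S:\,e\in R_S}\omega_S-1\Big)\le0.$$

So some $R_S$ satisfies the hypothesis of (G2), and contains an acceptable $T$ with $p(T)\le\frac32$. By (G1), deleting $T$ causes a total loss of at most $p(T)$. ∎

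**Lemma B.2.** *Suppose $v(S)\ge\frac52$ and no item of $S$ is acceptable by itself. For every $\delta\in(0,1)$, $S$ has a gauge with $g(S)\ge\frac32-\delta$.*

*Proof of Theorem 1.4, assuming Lemma B.2.* Make each acceptable single item into a part of its own. If this gives $n$ parts, we are done. Otherwise, suppose $r\ge1$ more parts are needed.

Give each bundle $S$ of the APS partition the weight $n\lambda_S$, and discard the bundles containing one of the $n-r$ items already used. The remaining weight is at least $r$. With $\delta=1/n$, the weighted sum of gauges is at least $r(\frac32-\frac1n)>\frac32(r-1)$.

Hence Lemma B.1 can be applied $r$ times, each time deleting the chosen set from all bundles. This yields $r$ further disjoint acceptable sets. ∎

### B.2 Proof of Lemma B.2

**Choosing item weights.** Scale down a supporting vector $w$ of $S$ so that $w(S)=\frac52$. Let $w_1\ge w_2$ be its two largest entries. Both are below 1. If $w_1+w_2\le\frac32$, put $u=w$.

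Otherwise, let $s=\frac1{2(2-w_1-w_2)}>1$, and give these two items the weights $u_j=1-s(1-w_j)$. Then $u_1+u_2=\frac32$, and both lie in $(\frac12,1)$. On the other items, $sw$ has total

$$s\left(\tfrac52-w_1-w_2\right)=\tfrac{s+1}2>1.$$

Choose $0\le u\le sw$ on those items, with total $1-\delta$.

In both cases, **every set $T$ with $u(T)\ge1$ is acceptable**. This is clear when $u=w$. In the second case, $T$ must contain one of the first two items. If it contains both, then $w(T)>\frac32$. If it contains only item $j$, its other items have $w$-weight at least $(1-u_j)/s=1-w_j$.

Also, $\frac52-\delta\le u(S)\le\frac52$, and every entry of $u$ is below 1. We ignore items with $u(e)=0$. They get $q(e)=0$, and contribute nonnegative terms in (G2).

Call an item *heavy* if $u(e)>\frac12$, and *light* otherwise. Any two heavy items form an acceptable set. If there are exactly two heavy items, their weights sum to at most $\frac32$.

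**At least three heavy items.** Fix a set $K$ of three heavy items, and let

$$g(R)=\tfrac34\max\{0,|R\cap K|-1\}.$$

Take $q=\frac34$ on $R\cap K$ and $q=0$ elsewhere. Then $g(S)=\frac32$ and (G1) holds. By (2), the hypothesis of (G2) implies that the average price on $R\cap K$ is at most $\frac34$. The two cheapest items of $R\cap K$ then have total price at most $\frac32$.

**At most two heavy items.** Define

$$g(R)=\max\left\{0,\ u(R)-1,\ \tfrac34\cdot\mathbf 1[R\text{ contains two heavy items}]\right\}.$$

Then $g(S)\ge\frac32-\delta$. If $R$ contains two heavy items and $g(R)=\frac34$, take $q=\frac34$ on those items and $q=0$ elsewhere. Both properties follow as above.

For any other $R$ with $g(R)>0$, we have $g(R)=u(R)-1$. Set $q(e)=u(e)$ for light items and $q(e)=\min\{u(e),g(R)\}$ for heavy items. Deleting $T$ loses at most $\min\{g(R),u(R\cap T)\}$, which gives (G1).

It remains to prove (G2). Suppose every acceptable subset of $R$ has price above $\frac32$. Let the light items of $R$ have total weight $D$ and total price $rD$. Note that $D>0$, since the heavy items alone cannot attain this value of $g(R)$. By (2), and since $\varphi=1$ on $[0,\frac12]$, the sum in (G2) is at least

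$$\Sigma:=D(r-1)+\sum_{e\in R\text{ heavy}}\varphi(p(e))\big(p(e)-q(e)\big).$$

We will show that $\Sigma>0$.

For a heavy item of weight $h$, price $p$ and $q$-value $q$, write

$$m=\tfrac32-h,\qquad x=\tfrac32-p,\qquad y=\tfrac32-q\ge m.$$

Its term in $\Sigma$ is $(y-x)/\min\{1,x\}$.

Sort the light items by increasing ratio of price to weight. For $0<t\le D$, the shortest prefix of weight at least $t$ has price at most $r\min\{D,t+\frac12\}$. Taking $t=1$ and $t=1-h$ gives two facts.

- **(a)** If $D\ge1$, then $r>1$.
- **(b)** If a heavy item of $R$ has $D\ge1-h$, then $x<r\min\{D,m\}$.

*Case 0: $R$ has no heavy item.* Then $D>1$, and $\Sigma>0$ by (a).

*Case 1: $R$ has one heavy item.* Fact (b) applies, since $h+D>1$.

If $D\ge1$, then $q=h$. By (2) and (b), the heavy term is at least $(m-x)/m>1-r$. Thus $\Sigma>(D-1)(r-1)\ge0$.

If $D<1$, then $q=h+D-1$ and $y=m+1-D$. Put $\kappa=\max\{1,D/m\}$. We have $\kappa y\ge1$: if $D\le m$ then $y\ge1$, and otherwise $\kappa y=D+\kappa(1-D)$.

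By (b), $rD>\kappa x$. Writing $x'=\min\{1,x\}$ and using $\kappa\ge1$,

$$\Sigma>\frac{y-x}{x'}+\kappa x-D\ \ge\ \frac y{x'}+\kappa x'-1-D\ \ge\ 2\sqrt{\kappa y}-1-D>0.$$

*Case 2: $R$ has two heavy items, with $h_1\ge h_2$.* Here $h_2\le\frac34<g(R)=h_1+h_2+D-1$, so $D>1-h_1$.

The heavy pair is acceptable, so $p_1+p_2>\frac32$. As prices are at most 1, both prices exceed $\frac12$. Hence $x_j\in[\frac12,1)$, the heavy terms equal $y_j/x_j-1$, and

$$x_1+x_2<\tfrac32\le m_1+m_2.\tag{3}$$

*Case 2a: $D\ge1-h_2$.* Let $t_j=x_j/m_j$. By (b), $t_1,t_2<r$. Each heavy term is at least $1/t_j-1\ge1-t_j$.

If $r\le1$, then $D<1$ by (a), and $\Sigma>(2-D)(1-r)\ge0$.

If $r>1$, then (3) gives $1-t_2>\frac{m_1}{m_2}(t_1-1)$. Since $m_1\le m_2$,

$$\Sigma>D(r-1)-\Big(1-\frac{m_1}{m_2}\Big)(t_1-1)\ge\Big(D-1+\frac{m_1}{m_2}\Big)(r-1).$$

The last expression is nonnegative, because

$$1-\frac{m_1}{m_2}=\frac{h_1-h_2}{\frac32-h_2}\le\frac{\frac32-2h_2}{\frac32-h_2}\le1-h_2\le D.$$

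The middle inequality is equivalent to $h_2^2\ge h_2/2$.

*Case 2b: $D<1-h_2$.* Put $z=1-D>h_2>\frac12$ and $x=x_1$. We bound the three terms of $\Sigma$.

- Since $q_1\le g(R)\le D+\frac12$, we have $y_1\ge z$. The first heavy term is at least $(z-x)/x$.
- We have $p_2>x$ and $q_2<z$, and $(p-q_2)/(\frac32-p)$ increases with $p$. The second heavy term is at least $(x-z)/(\frac32-x)$.
- By (b) for the first heavy item, $D(r-1)>x-D=x+z-1$.

Both $1/x$ and $1/(\frac32-x)$ lie in $[1,2]$. Therefore

$$\Sigma>-|x-z|+x+z-1=2\min\{x,z\}-1\ge0.$$

This proves (G2) in all cases. ∎

## C Different valuations

We prove Theorem 1.5. Let $d=(1+\varepsilon)n$, and scale each valuation so that $\mathrm{APS}(v_j,1/d)=\frac52$. Give each bundle $S$ in the APS partition of agent $j$ the weight $\omega_S=d\lambda_S$. For each agent, the bundles containing a given item have total weight at most 1.

### C.1 Algorithm description

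As long as some agent finds an available single item acceptable, give it to her and remove both. Discard all bundles containing a removed item. If $r$ agents remain, each of them still has bundles of total weight at least $r+\varepsilon n$.

Give these bundles gauges from Lemma B.2, with $\delta=1/n$. Each bundle has a current subset $R_S$, initially $S$. The potential of agent $j$ is $\Phi_j=\sum_S\omega_Sg_S(R_S)$, summed over her bundles. Initially,

$$\Phi_j\ge\tfrac32r+\tfrac32\varepsilon n-(1+\varepsilon).\tag{4}$$

Set $\gamma=n^{-1/6}$, $\Lambda=n^{2/3}$, $\eta=n^{-3/4}$ and $\tau=\frac3{2\Lambda}$.

Let $\mathcal A$ be the set of agents not yet served. Let $c_j$ be the total decrease in $\Phi_j$ so far, and let $\Gamma=\sum_{j\in\mathcal A}e^{\eta c_j}$. Repeat the following round until $\mathcal A$ is empty.

1. For $j\in\mathcal A$, set $\mu_j=(1-\gamma)e^{\eta c_j}/\Gamma+\gamma/|\mathcal A|$. These numbers sum to 1.

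2. Apply Lemma B.1 to the bundles of all agents in $\mathcal A$, with weights $\mu_j\omega_S$. It gives an agent $i$ and a set $T$, acceptable to her and contained in one of her sets $R_S$, such that
$$\sum_{j\in\mathcal A}\mu_j\ell_j\le\tfrac32.\tag{5}$$
Here $\ell_j$ is the decrease in $\Phi_j$ that deleting $T$ would cause.

3. Assign $T$ to $i$, taking its items away from any earlier holders, and remove $i$ from $\mathcal A$. Let $w_T$ be a supporting vector of $T$ for $v_i$, scaled down to total 1.

4. Each $j\in\mathcal A$ with $\ell_j\le\Lambda$ deletes $T$ from all her sets $R_S$.

5. Each $j\in\mathcal A$ with $\ell_j>\Lambda$ is a *thief* for $T$. She empties her sets $R_S$ that have $w_T(R_S)>\tau$, and keeps the others unchanged.

### C.2 Analysis of the algorithm

**Every round can be performed.** For a thief, $\sum_S\omega_Sw_T(R_S)\le1$. So the sets she empties have total weight at most $1/\tau$, and her potential drops by at most $\frac3{2\tau}=\Lambda$. Thus the actual loss $\ell'_j$ of every agent satisfies $\ell'_j\le\min\{\ell_j,\Lambda\}$.

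We now use the standard multiplicative weights estimate [AHK12]. Since $\eta\Lambda\le1$,

$$e^{\eta\ell'_j}\le1+\eta(1+\eta\Lambda)\ell_j.$$

By (5), one round multiplies $\Gamma$ by at most $1+\frac32\eta\,\frac{1+\eta\Lambda}{1-\gamma}$. Initially $\Gamma\le n$, and there are at most $r$ rounds. Hence every unserved agent satisfies

$$c_j\le\frac32r\cdot\frac{1+\eta\Lambda}{1-\gamma}+\frac{\ln n}\eta=\frac32r+O(n^{11/12}).$$

By (4), her potential stays positive when $n$ is large. So Lemma B.1 applies in every round.

**Stealing takes little.** Consider the set $T$ assigned to agent $i$. Since $\mu_j\ge\gamma/n$, inequality (5) shows that $T$ has at most $\frac{3n}{2\gamma\Lambda}$ thieves.

Only these agents can take items of $T$ later. Each is served once, from a single set $R_S$, and so takes $w_T$-weight at most $\tau$. The final set of agent $i$ therefore has value at least

$$1-\frac{3n}{2\gamma\Lambda}\cdot\tau=1-\frac94n^{-1/6}.$$

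Her share was scaled to $\frac52$, so for large $n$ this is at least a $\frac25-\varepsilon$ fraction of it. Agents served with single items have value at least 1, and the final sets are disjoint by step 3. ∎
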